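\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\title{Facets of evenly spread spherical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The convex hull of $n$ deterministic points on the unit sphere in $\RR^d$ is considered, where $d\to\infty$ and $n$ grows faster than every power of $d$. The points are assumed to be evenly spread, in the weak sense that all caps of one size contain at least one and not too many of them. It is shown that such a polytope, if simplicial, has at least $[(2\pi-o(1))\,d\,(n^{2/(d-1)}-1)]^{(d-1)/2}$ facets. This matches the spherical random polytope, which is therefore asymptotically extremal. The facets of all nearly extremal polytopes are shown to have the same limiting spectrum, far from that of a regular simplex. Both results follow from a Marchenko--Pastur law for deterministic point sets, valid simultaneously for all separated sets of $O(d)$ points in almost every cap.
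\end{abstract}

\tableofcontents


\section{Introduction}


Random points are the standard source of polytopes that approximate a ball in high dimension. Let $P_{n,d}$ be the convex hull of $n$ independent uniform points of $\Sph^{d-1}$. Bonnet and O'Reilly \cite{BO} estimated the heights of its facets and their expected number $F_{[-1,1]}$ in every regime of $n$ and $d$. When $d\to\infty$ and $\ln n\gg\ln d$, their formulas combine into
\begin{equation}\label{e:Phi}
 F_{[-1,1]}=\Phi_{n,d}\,e^{o(d)},\qquad\text{where}\quad
 \Phi_{n,d}:=\Bigl[2\pi d\bigl(n^{\frac{2}{d-1}}-1\bigr)\Bigr]^{\frac{d-1}{2}} .
\end{equation}

There appears to be much room for improvement on a random choice. A random simplex inscribed in a sphere has about $e^{-d/2}$ times the volume of the regular one. So points arranged to span nearly regular facets would replace the constant $2\pi$ in \eqref{e:Phi} by $2\pi/e$. In dimension three the best approximating polytopes do have nearly regular facets.

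We prove that in high dimension no evenly spread arrangement lowers the constant at all. A crude bound on the number of points in a cap forces the spectrum of a Gaussian matrix on the simplices that the points span.

Let $X\subset\Sph^{d-1}$ be a set of $n$ points with convex hull $[X]$. All objects depend on $d$, and $d\to\infty$. We write $f\ll g$ for $f=o(g)$, and $f=\Theta(g)$ if $f/g$ stays between two positive constants. The cap with centre $u$ and height $h$ is $C(u,h)=\{v\in\Sph^{d-1}:\langle u,v\rangle\ge h\}$. We call $X$ \textit{evenly spread} if there are $h\in(0,1)$ and $M$ such that
\begin{equation}\label{e:even}
 1\le \#\bigl(X\cap C(u,h)\bigr)\le M\quad\text{for all }u\in\Sph^{d-1},
 \qquad \ln M\ll\ln n,\qquad \ln M\le d^{o(1)} .
\end{equation}
In other words, $X$ is the set of centres of a covering by equal caps with multiplicity at most $M$. The lower bound says that $[X]$ contains the ball of radius $h$. When $\ln n\gg\ln d$, the upper bound allows $M$ to be any fixed power of $d$. For comparison, coverings of multiplicity $O(d\ln d)$ exist for every height \cite{BW}. No independence or symmetry is assumed, and nothing is assumed about moments or about caps of other heights.

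\medskip

We answer three questions about such sets. The first asks for the \textbf{smallest possible number of facets}. It is $\Phi_{n,d}e^{o(d)}$, and random points attain it.

The second concerns the \textbf{shape of the facets}. For every polytope that comes within an exponential factor of the minimum, the squared axes of inertia of the facet in a random direction follow the Marchenko--Pastur law.

The third concerns the \textbf{position of the points inside a cap}. Almost every cap has the property that \emph{all} its separated sets of $O(d)$ points obey this law, however they are selected. The first two answers are deduced from the third.

\medskip

Sections \ref{s:number}, \ref{s:shape} and \ref{s:caps} state these results in turn. Section \ref{s:related} compares them with earlier work, and Section \ref{s:proofs} contains the proofs.


\section{Number of facets}\label{s:number}


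The main result turns the asymptotic formula \eqref{e:Phi} into an inequality for deterministic polytopes.

\begin{theorem}\label{thm:number}
 Assume that $\ln n\gg\ln d$ and that $X$ is evenly spread. If $[X]$ is simplicial, then its number of facets is at least
 \[ \Phi_{n,d}\,e^{-o(d)}=\Bigl[(2\pi-o(1))\,d\,\bigl(n^{\frac{2}{d-1}}-1\bigr)\Bigr]^{\frac{d-1}{2}} . \]
 Whether or not $[X]$ is simplicial, the same bound holds for every family of $(d-1)$-simplices with vertices in $X$ whose union is the boundary of $[X]$.
\end{theorem}

The constant $2\pi$ cannot be improved, because random points belong to the class.

\begin{corollary}\label{cor:random}
 Assume that $\ln n\gg\ln d$ and $\ln\ln n\le d^{o(1)}$. With probability tending to one, the vertices of $P_{n,d}$ satisfy \eqref{e:even} with $M=\lceil d(\ln n)^2\rceil$, and $P_{n,d}$ has $\Phi_{n,d}e^{o(d)}$ facets. Up to a factor $e^{o(d)}$, it therefore has the fewest facets among all simplicial polytopes with $n$ evenly spread vertices.
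\end{corollary}

\begin{rem}
 Two cases remain open. Our method does not reach $n\le d^{O(1)}$. It also needs the upper bound in \eqref{e:even}. For an arbitrary inscribed simplicial polytope containing the ball of radius $h$, Hadamard's inequality gives at least $[(2\pi/e-o(1))\,dh^2/(1-h^2)]^{(d-1)/2}$ facets when $dh^2\to\infty$. We do not know whether $2\pi/e$ can be replaced by $2\pi$ in that generality.
\end{rem}


\section{Shape of the facets}\label{s:shape}


Let $\mu(\Sigma)$ denote the empirical distribution of the eigenvalues of a symmetric matrix $\Sigma$, and let $\dist$ be the L\'evy distance, which metrizes weak convergence. The Marchenko--Pastur law with mean $\alpha\ge0$ is
\[ \nu_\alpha(\dint s)=(1-\alpha)_+\,\delta_0(\dint s)+\frac{\sqrt{\bigl(4\alpha-(s-1-\alpha)^2\bigr)_+}}{2\pi s}\,\dint s . \]
From now on $U$ is a uniform random point of $\Sph^{d-1}$, and $\xrightarrow{P}$ stands for convergence in probability. In the next two theorems $U$ is the only random object.

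\begin{theorem}\label{thm:shape}
 Assume that $\ln n\gg\ln d$, that $X$ is evenly spread, and that $[X]$ is simplicial with at most $\Phi_{n,d}e^{O(d)}$ facets. Let $v_1,\dots,v_d$ be the vertices of the facet met by the ray through $U$, and let $\bar v$ be their mean. Then,
 \[ \dist\left(\mu\Bigl(\frac1{1-h^2}\sum_{i=1}^d(v_i-\bar v)(v_i-\bar v)^T\Bigr),\ \nu_1\right)\xrightarrow{P}0 . \]
\end{theorem}

For a regular simplex all nonzero eigenvalues of this matrix coincide. The law $\nu_1$ instead fills $[0,4]$ and gives mass $\Theta(\ee)$ to $[0,\ee^2]$. Thus, for every $\ee>0$, a positive proportion of the axes of the facet are shorter than $\ee$ times the median axis.


\section{Points inside a cap}\label{s:caps}


For $v\ne\pm u$, let $e_u(v)\in u^\perp$ be the unit vector proportional to $v-\langle u,v\rangle u$, that is, the direction in which $v$ is seen from $u$. A set $B\subset C(u,h)$ is \textit{$\beta$-separated} if $|e_u(v)-e_u(v')|\ge\beta$ for all distinct $v,v'\in B$. For small $\beta$ this only excludes near repetitions.

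\begin{theorem}\label{thm:caps}
 Let $h\in(0,1)$ and $M\ge d$ satisfy $\ln M\ll dh^2$ and $\ln M\le d^{o(1)}$. Assume that every cap of height $h$ contains at most $M$ points of $X$. Fix $\alpha_0\ge1$ and $\beta\in(0,1)$. Then,
 \[ \max_B\ \dist\left(\mu\Bigl(\sum_{v\in B}e_U(v)e_U(v)^T\Bigr),\ \nu_{|B|/(d-1)}\right)\xrightarrow{P}0 , \]
 where the matrices act on $U^\perp$, and the maximum is over all $\beta$-separated $B\subset X\cap C(U,h)$ with $|B|\le\alpha_0(d-1)$.
\end{theorem}

\begin{rem}
 The number of sets $B$ may be super exponential in $d$, and the theorem admits no exception among them. Some bound on $M$ is necessary, since a sufficiently fine net has nearly regular simplices in every cap.
\end{rem}


\section{Related results from the literature}\label{s:related}


\subsection{Random and best approximating polytopes}

The growth rate in \eqref{e:Phi} has been met in other models with independent vertices. B\"or\"oczky, Lugosi and Reitzner \cite{BLR} found the same expression as in the subexponential regime for Gaussian polytopes. Brazitikos and Pafis \cite{BP} showed that every log-concave measure gives $d^{d/2}e^{O(d)}$ expected facets for a suitable exponential sample size. For deterministic polytopes, Hoehner, Sch\"utt and Werner \cite{HSW} bound the error of approximation of the ball in terms of face numbers. A constant factor in that error corresponds to a factor $e^{\Theta(d)}$ in the number of faces, so estimates of its order cannot tell random simplices from regular ones.

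For $d=3$, best approximating inscribed polytopes have asymptotically regular facets, see Gruber \cite{Gruber}. Comparison with the regular simplex also underlies the covering bound of Coxeter, Few and Rogers \cite{CFR} in every dimension. Theorem \ref{thm:number} shows that for facet numbers of evenly spread sets this comparison is wrong by a factor $e^{d/2+o(d)}$.

\subsection{The Marchenko--Pastur law}

The law of \cite{MP} holds for independent isotropic vectors whose quadratic forms concentrate \cite{BZ,PP}. Limit laws for \emph{random} subsets of deterministic frames were observed by Haikin, Zamir and Gavish \cite{HZG}, and proved under incoherence assumptions by Kunisky \cite{Kun}. In Theorem \ref{thm:caps} the subset is arbitrary, and neither isotropy nor incoherence is assumed.

The proof borrows several known devices. Looking at a code from a nearby random point is the Elias--Bassalygo argument. Describing a set through a small random sample is Maurey's empirical method. A short ``fingerprint'' that confines the rest of a set to a small ``container'' comes from \cite{BMS,ST}. Bounds on subset sums are converted into operator norms as in \cite{BDFKK}, and the last step is the usual recursion obtained by removing one vector.


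\section{Proofs}\label{s:proofs}


We prove Theorem \ref{thm:caps} first for caps of small height, then for all caps, and finally apply it to facets. All inequalities are meant for large $d$, and ``with high probability'' means with probability tending to one.

Let $\sigma$ be the uniform probability measure on $\Sph^{d-1}$. The area of a cap lies between that of its base and that of a sphere with the same radius as the base, so
\begin{equation}\label{e:cap}
 \tfrac1{2d}(1-h^2)^{\frac{d-1}2}\le\sigma(C(u,h))\le(1-h^2)^{\frac{d-1}2},\qquad 0<h<1 .
\end{equation}
If $\theta$ is uniform on $\Sph^{D-1}$ and $e$ is a unit vector, then by \cite[Lemma 2.2]{Ball},
\begin{equation}\label{e:tail}
 \PP(\langle\theta,e\rangle\ge t)\le \exp(-Dt^2/2),\qquad t\ge0 .
\end{equation}
For matrices $Y,Z$ of the same size with $D$ rows, the distance $\ell=\dist(\mu(YY^T),\mu(ZZ^T))$ satisfies
\begin{equation}\label{e:perturb}
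 \ell\le\frac{\rank(Y-Z)}{D}\qquad\text{and}\qquad
 \ell^4\le\frac{2}{D^2}\bigl(\|Y\|_F^2+\|Z\|_F^2\bigr)\|Y-Z\|_F^2 ,
\end{equation}
see \cite[Appendix A]{BS}. Here $\|\cdot\|_F$ is the Frobenius norm. The operator norm is written $\|\cdot\|$.


\subsection{Caps of small height}\label{s:local}


In this subsection $D\to\infty$, $1\ll K\le D^{o(1)}$ and $\delta=\sqrt{K/D}$. We are given a finite family $W$ of unit vectors in $\RR^D$, with repetitions allowed, such that
\begin{equation}\label{e:A}
 \#\{w\in W:\langle e,w\rangle\ge\delta\}\le M\qquad\text{for every unit vector }e .
\end{equation}
This is a condition on linear forms. Our first lemma shows that it controls quadratic forms too.

\begin{lemma}\label{lem:quad}
 Fix $s\ge1$. Uniformly over positive semidefinite matrices $H$ with $\tr H\le D$ and $\|H\|\le D^{1/4}$,
 \[ \#\{w\in W:w^THw\ge s\}\le M\exp\Bigl((1+o(1))\frac{K}{2s}\Bigr). \]
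 In particular, $|W|\le Me^{(1+o(1))K/2}$.
\end{lemma}

\begin{proof}
 Let $g$ be a centred Gaussian vector with covariance $H$, and set $r=\sqrt D+D^{1/4}$. Gaussian concentration gives $\PP(|g|>r)\le\exp(-D^{1/4}/2)$. If $w^THw\ge s$, then $\langle g,w\rangle$ has variance at least $s$. Since $(\delta r)^2\sim K$ and $1\ll K\ll D^{1/4}$,
 \[ \PP\bigl(\langle g,w\rangle\ge\delta r,\ |g|\le r\bigr)\ge\exp\Bigl(-(1+o(1))\frac K{2s}\Bigr). \]
 By \eqref{e:A}, at most $M$ of these events occur at once. Summing over $w$ proves the bound. The last claim is the case $H=I$, $s=1$.
\end{proof}

For the rest of the subsection assume also that $\ln D\le\ln M\ll K$. Then $|W|\le N$ for some $N=e^{(1+o(1))K/2}$. Let $\eta\to0$, let $\theta$ be uniform on $\Sph^{D-1}$, and set
\[ W_\theta=\{w\in W:\langle\theta,w\rangle\ge(1-\eta)\delta\}. \]
Fix $\alpha_0\ge1$ and $\beta\in(0,1)$. A subfamily $B\subset W$ is \textit{separated} if its members are at mutual distance at least $\beta$. We write $s(B)=\sum_{w\in B}w$ and $\Sigma_B=\sum_{w\in B}ww^T$.

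\begin{proposition}\label{prop:local}
 The maximum of $\dist(\mu(\Sigma_B),\nu_{|B|/D})$ over all separated $B\subset W_\theta$ with $|B|\le\alpha_0D$ tends to zero in probability.
\end{proposition}

The idea is that $j$ nearly orthogonal vectors lie in $W_\theta$ with probability at most about $N^{-j}$. So $W_\theta$ contains no such family that can be described more cheaply than by listing its members. We will show that a set $B$ with the wrong spectrum has a subfamily with a cheaper description. The union bound is the following.

\begin{lemma}\label{lem:union}
 Fix $a,b>0$ with $ab<1$. Let $\mathcal S$ be a deterministic collection of nonempty subfamilies of $W$ with at most $e^{aKj/2}$ members of each size $j$. Assume $|s(S)|^2\le b|S|$ for all $S\in\mathcal S$. Then, with high probability, no $S\in\mathcal S$ is contained in $W_\theta$.
\end{lemma}

\begin{proof}
 If $S\subset W_\theta$ and $|S|=j$, then $\langle\theta,s(S)\rangle\ge(1-\eta)\delta j$. By \eqref{e:tail} this has probability at most $\exp(-(1-\eta)^2Kj/(2b))$. The sum over $\mathcal S$ is bounded by a geometric series that tends to zero.
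\end{proof}

As a first application, small separated subfamilies of $W_\theta$ have sums hardly longer than those of orthonormal vectors.

\begin{lemma}\label{lem:sums}
 Fix $\kappa\in(0,1/20]$ and let $k_0=\lfloor\kappa^2/(32\delta^2)\rfloor$. With high probability,
 \begin{equation}\label{e:sums}
  |s(S)|^2\le(1+\kappa)|S|
 \end{equation}
 for all separated $S\subset W_\theta$ with $|S|\le k_0$. On this event, $\|\Sigma_B\|\le\Lambda$ for all separated $B\subset W_\theta$ with $|B|\le\alpha_0D$, where $\Lambda=\Theta(K)$ is deterministic.
\end{lemma}

\begin{proof}
 It suffices to exclude the inclusion-minimal separated $S\subset W$ that violate \eqref{e:sums} and have size $j\le k_0$. Clearly $j\ge2$.

 If $S=\{w,w'\}$, then $\langle w,w'\rangle>\kappa\ge\delta$. By \eqref{e:A} there are at most $NM=e^{(1+o(1))K/2}$ such pairs, and $|w+w'|^2\le4-\beta^2$. Lemma \ref{lem:union} applies with $b=2-\beta^2/2$ and $a$ slightly larger than $1/2$.

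 Let $j\ge3$ and put $E(S)=|s(S)|^2-|S|$. Then $E(S)>\kappa j$, while $E(S\setminus\{w\})\le\kappa(j-1)$ for each $w\in S$. Subtracting gives
 \begin{equation}\label{e:each}
  \langle w,s(S)-w\rangle>\kappa/2\qquad\text{for all }w\in S .
 \end{equation}
 Moreover $(j-2)E(S)=\sum_wE(S\setminus\{w\})\le\kappa j(j-1)$, so $|s(S)|^2\le(1+2\kappa)j\le1.1\,j$.

 Split $S$ uniformly at random into $S_1$ and $S_2$. Given $w\in S_2$, the variables $\langle w,s(S_1)\rangle$ and $\langle w,s(S_2)-w\rangle$ have the same law. By \eqref{e:each}, the first exceeds $\kappa/4$ with probability at least $1/2$. Hence for some split there is $Q\subset S_2$ of size $\lceil j/4\rceil$ with $\langle w,s(S_1)\rangle>\kappa/4$ for all $w\in Q$. By minimality, $|s(S_1)|\le\sqrt{2j}\le\kappa/(4\delta)$. Once $S_1$ is known, \eqref{e:A} therefore leaves at most $M$ choices for each member of $Q$. The number of possible $S$ is at most $jN^{3j/4}M^j\le e^{0.8Kj/2}$, and Lemma \ref{lem:union} applies with $a=0.8$ and $b=1.1$.

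 Finally, let $e$ be a unit vector. By \eqref{e:sums}, the $i$-th largest of the numbers $\langle e,w\rangle$, $w\in B$, is at most $\sqrt{2/\min\{i,k_0\}}$. The same holds for $-e$. Thus $e^T\Sigma_Be\le4(1+\ln D)+4|B|/k_0=O(K)$.
\end{proof}

Next we recover powers of $\Sigma_B$ from a small part of $B$. Fix an integer $p\ge1$ and let $\gamma=D^{-1/(10p^2)}$. For subfamilies $T_1,\dots,T_p$ of $W$ define
\begin{equation}\label{e:Pi}
 \widehat\Sigma_l=\gamma^{-1}\Sigma_{T_l},\qquad \Pi_0=I,\qquad \Pi_i=\widehat\Sigma_i\cdots\widehat\Sigma_1 .
\end{equation}
A \textit{sample} of $B$ is obtained by putting each $w\in B$ into each $T_l$ independently with probability $\gamma$.

\begin{lemma}\label{lem:sample}
 Assume that $\Sigma=\Sigma_B$ has norm at most $\Lambda$. Let $1\le i\le p$, and let $x,y$ be unit vectors such that $|\langle w,\Sigma^lx\rangle|\le\rho$ for all $w\in B$ and $0\le l<i$. Then a sample of $B$ satisfies
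 \[ \PP\bigl(|y^T(\Pi_i-\Sigma^i)x|>\rho\,\gamma^{-p-1}\bigr)\le e^{-1/\gamma}. \]
\end{lemma}

\begin{proof}
 Write
 \[ \Pi_i-\Sigma^i=\sum_{l=1}^i\widehat\Sigma_i\cdots\widehat\Sigma_{l+1}(\widehat\Sigma_l-\Sigma)\Sigma^{l-1}. \]
 For the $l$-th term, condition on $z=\widehat\Sigma_{l+1}\cdots\widehat\Sigma_iy$. This vector is independent of $T_l$, and $|z|\le(\Lambda/\gamma)^{p-1}$. The term contributes $\sum_{w\in B}(\xi_w-\gamma)c_w$, where the $\xi_w$ are independent Bernoulli variables of mean $\gamma$ and $c_w=\gamma^{-1}\langle z,w\rangle\langle w,\Sigma^{l-1}x\rangle$. We have
 \[ \sum_wc_w^2\le\gamma^{-2}\rho^2\Lambda|z|^2\le\rho^2(\Lambda/\gamma)^{2p}. \]
 By Hoeffding's inequality, the contribution exceeds $\rho\gamma^{-p-1}/p$ in absolute value with probability at most $2\exp(-2\gamma^{-2}p^{-2}\Lambda^{-2p})$. Since $\Lambda\le D^{o(1)}$, the sum of these bounds over $l$ is at most $e^{-1/\gamma}$.
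\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
 Fix $p\ge1$ and $\ee\in(0,1/2)$. Put $c=\ee^2/4$, and take $k_0$ and $\Lambda$ from Lemma \ref{lem:sums} with $\kappa=c/4$. Define
 \[ k=\lceil2p\alpha_0\gamma D\rceil,\qquad \rho_i=D^{-1/2}(2\gamma^{-p-1})^{i+1}\quad(0\le i\le p). \]
 Since $K$ and $\Lambda$ are at most $D^{o(1)}$,
 \begin{equation}\label{e:par}
  3k\le k_0,\qquad k\Lambda^p\ll D,\qquad \rho_0\ge\delta(\Lambda/\gamma)^p,\qquad\rho_p=O(D^{-1/10}).
 \end{equation}

 \textbf{Step 1}: \textit{Choice of $\theta$.}
 A \textit{fingerprint} consists of subfamilies $T_0,T_1,\dots,T_p$ of $W$ and closed intervals $J_1,\dots,J_p$ with endpoints in $\ee\ZZ\cap[-D,D]$. It determines the matrices \eqref{e:Pi}. Its \textit{container} $\mathcal C$ consists of all $x\in W$ such that
 \[ x^T\Pi_ix\notin J_i\ \text{ for some }1\le i\le p,\qquad\text{or}\qquad
 |w^T\Pi_ix|>\rho_0\ \text{ for some }w\in T_0,\ 0\le i\le p . \]
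 Let $\mathcal S$ be the collection of all nonempty families $S=T_0\cup\dots\cup T_p\cup Q$, over all fingerprints, for which
 \[ |\mathcal C|\le e^{(1-c)K/2},\qquad Q\subset\mathcal C\setminus(T_0\cup\dots\cup T_p),\qquad|Q|\ge|S|/3,\qquad|s(S)|^2\le(1+c/4)|S| . \]
 This collection does not depend on $\theta$. The number of its members of size $j$ is at most
 \[ \sum_{j/3\le q\le j}(2^{p+1}N)^{j-q}\,(3D/\ee)^{2p}\,e^{(1-c)Kq/2}\le e^{(1-c/4)Kj/2}, \]
 where we used $\ln D\ll K$. By Lemma \ref{lem:union}, with high probability $W_\theta$ contains no member of $\mathcal S$. Fix a $\theta$ for which both this and the conclusion of Lemma \ref{lem:sums} hold. Let $B\subset W_\theta$ be any separated family with $|B|\le\alpha_0D$, and write $\Sigma=\Sigma_B$. All estimates below are uniform in $\theta$ and $B$.

 \textbf{Step 2}: \textit{Most members of $W$ have the expected quadratic forms.}
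 Let $\Sigma^{(i)}$ be obtained from $\Sigma^i$ by lowering all eigenvalues above $1/\ee$ to $1/\ee$. Set
 \[ m_i=\tfrac1D\tr\Sigma^i,\qquad m_i'=\tfrac1D\tr\Sigma^{(i)},\qquad I_i=[\,m_i'-2\ee,\ (1+\ee)(m_i+\ee)\,]. \]
 Call $x\in W$ \textit{ordinary} if $x^T\Sigma^ix\in I_i$ for $1\le i\le p$, and $|\langle x,\Sigma^lw\rangle|\le\rho_0$ for all $w\in B$ and $0\le l<p$. By \eqref{e:A} and \eqref{e:par}, at most $2p|B|M=e^{o(K)}$ members of $W$ fail the second condition. If $x^T\Sigma^ix\notin I_i$, then $x^THx\ge1+\ee^2/2$ for one of the matrices
 \[ H=\frac{\Sigma^i}{m_i+\ee},\qquad H=\frac{\ee^{-1}I-\Sigma^{(i)}}{\ee^{-1}-m_i'+\ee}. \]
 Both satisfy the assumptions of Lemma \ref{lem:quad}. Since $1/(1+\ee^2/2)<1-c$, the number of members of $W$ that are not ordinary is $o(e^{(1-c)K/2})$.

 Let $J_i$ be the smallest closed interval with endpoints in $\ee\ZZ$ that contains the $\ee$-neighbourhood of $I_i$. It lies in $[-D,D]$, as $m_i\le\Lambda^p$. Take a sample $T_1,\dots,T_p$ of $B$, with union $T$. Let $\mathcal E$ be the event that $|T|\le k$ and that $x^T\Pi_ix\in J_i$ for all ordinary $x$ and all $1\le i\le p$. Chernoff's bound and Lemma \ref{lem:sample} with $\rho=\rho_0$ give
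 \[ \PP(\mathcal E^c)\le e^{-k/6}+pNe^{-1/\gamma}\le1/D . \]

 \textbf{Step 3}: \textit{Few members of $B$ stand out against the sample.}
 Call $x\in B$ \textit{good} for the sample if
 \[ x\notin T,\qquad x^T\Pi_ix\in J_i\quad(1\le i\le p),\qquad |w^T\Pi_ix|\le\rho_0\quad(w\in B\setminus\{x\},\ 0\le i\le p). \]
 We claim that on $\mathcal E$ at most $5k$ members of $B$ are not good. Otherwise, $4k$ members of $B\setminus T$ are not good. To each of them that fails the last condition, assign one $w\in B\setminus\{x\}$ witnessing the failure. Colour the members of $B$ red or blue at random, and keep those of the $4k$ members that are red and have no red witness. Each is kept with probability at least $1/4$. So we can find a family $Q$ of $k$ of them that is disjoint from the family $T_0$ of its witnesses.

 Consider the fingerprint $(T_0,\dots,T_p,J_1,\dots,J_p)$. Its container includes $Q$. On $\mathcal E$, a member of the container either is not ordinary, or satisfies $|\langle\Pi_i^Tw,x\rangle|>\rho_0\ge\delta|\Pi_i^Tw|$ for some $i$ and some $w\in T_0$. By \eqref{e:A}, at most $2(p+1)kM=e^{o(K)}$ members are of the second kind. Hence $|\mathcal C|\le e^{(1-c)K/2}$. The family $S=T_0\cup T\cup Q\subset B$ has size at most $3k\le k_0$, so it satisfies \eqref{e:sums}. Thus $S\in\mathcal S$, contrary to the choice of $\theta$. This proves the claim.

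 The expected number of members of $B$ that are not good is therefore at most $6k$. Consequently, all but $12k$ members of $B$ are good with probability at least $1/2$.

 \textbf{Step 4}: \textit{Removing the sample.}
 Let $x\in B$ be good with probability at least $1/2$, and put $\Sigma_x=\Sigma-xx^T$. We show by induction on $i\le p$ that
 \begin{equation}\label{e:ind}
  |\langle w,\Sigma_x^ix\rangle|\le\rho_i\qquad\text{for all }w\in B\setminus\{x\}.
 \end{equation}
 For $i=0$ this is part of being good. Assume it holds below $i$. Apply Lemma \ref{lem:sample} to $B\setminus\{x\}$ and its sample $(T_l\setminus\{x\})_l$, with $\rho=\rho_{i-1}$ and with each $y\in B$. When $x$ is good, this sample equals $(T_l)_l$. Since $|B|e^{-1/\gamma}<1/2$, there is an outcome for which $x$ is good and
 \[ |y^T(\Pi_i-\Sigma_x^i)x|\le\rho_i/2\qquad\text{for all }y\in B . \]
 Taking $y=w$ gives \eqref{e:ind}, because $\rho_0\le\rho_i/2$. Taking $y=x$ shows that $x^T\Sigma_x^ix$ is within $\rho_i$ of $J_i$. We conclude that for all but $12k$ members $x$ of $B$,
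 \begin{equation}\label{e:cavity}
  m_i'-5\ee\le x^T\Sigma_x^ix\le(1+\ee)m_i+5\ee,\qquad1\le i\le p .
 \end{equation}

 \textbf{Step 5}: \textit{The moments.}
 Put $f_i=x^T\Sigma^ix$ and $g_i=x^T\Sigma_x^ix$. The identity $\Sigma^i=\Sigma_x^i+\sum_{l<i}\Sigma_x^lxx^T\Sigma^{i-1-l}$ gives
 \[ f_i=g_i+\sum_{l=0}^{i-1}g_lf_{i-1-l},\qquad f_0=g_0=1 . \]
 So $f_i=R_i(g_1,\dots,g_i)$ for a fixed polynomial $R_i$ with nonnegative coefficients. Moreover, $m_{i+1}=D^{-1}\sum_{x\in B}x^T\Sigma^ix$. For $i\le p$, the members excluded from \eqref{e:cavity} contribute at most $12k\Lambda^p/D=o(1)$ to this sum.

 By induction, the upper bound in \eqref{e:cavity} now shows that $m_1,\dots,m_{p+1}$ are bounded by a constant depending only on $p$ and $\alpha_0$. Then $m_i-m_i'\le\ee^{1/i}m_{i+1}=O(\ee^{1/p})$ for $1\le i\le p$, and \eqref{e:cavity} becomes $g_i=m_i+O(\ee^{1/p})$. With $\alpha=|B|/D$ we obtain
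 \[ m_{i+1}=\alpha R_i(m_1,\dots,m_i)+O(\ee^{1/p})+o(1),\qquad0\le i\le p , \]
 where the implied constants do not depend on $\ee$. Without its error terms, this recursion says that $m(z)=1+\sum_{i\ge1}m_iz^i$ solves
 \[ m(z)=1+\frac{\alpha z\,m(z)}{1-z\,m(z)}, \]
 which is the equation of the moment series of $\nu_\alpha$. As $\ee$ and $p$ are arbitrary, every moment of $\mu(\Sigma_B)$ differs from that of $\nu_\alpha$ by a quantity tending to zero in probability, uniformly in $B$. The laws $\nu_\alpha$, $0\le\alpha\le\alpha_0$, form a compact family with bounded supports, so the proposition follows.
\end{proof}


\subsection{Caps of arbitrary height: Proof of Theorem \ref{thm:caps}}


We work under the assumptions of Theorem \ref{thm:caps}, and set
\[ L=\ln M,\qquad \Delta=\frac{1-h^2}{dh},\qquad D=d-1 . \]
Let $1\ll K\ll dh^2$ with $K\le d^{o(1)}$, and $\delta=\sqrt{K/D}$. Since $K\Delta\ll h$, we can define an acute angle $\varphi$ by $h\sin^2\varphi=K\Delta$. Then $\sqrt{1-h^2}\sin\varphi=\sqrt{Kd}\,\Delta$.

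For orthonormal vectors $u_0,\theta$ put $u=u_0\cos\varphi+\theta\sin\varphi$. A point $v$ with $a=\langle u_0,v\rangle$ satisfies
\[ \langle u,v\rangle=a\cos\varphi+\sqrt{1-a^2}\,\sin\varphi\,\langle\theta,e_{u_0}(v)\rangle . \]
If $|a-h|\le2K\Delta$, then $1-a^2=(1-h^2)(1+O(K/d))$. Hence, uniformly over such $v$,
\begin{equation}\label{e:local}
 \frac{\langle\theta,e_{u_0}(v)\rangle}{\delta}=(1+o(1))\,\frac{\langle u,v\rangle-a\cos\varphi}{K\Delta}.
\end{equation}
Thus a cap of height $h$, seen from $u_0$, is a cap of small height.

\begin{lemma}\label{lem:heights}
 \begin{enumerate}
  \item[(i)] With probability at least $1-1/M$, we have $\langle U,v\rangle\le h+4L\Delta$ for all $v\in X$.
  \item[(ii)] If $t=\Theta(L)$, then every cap of height $h-t\Delta$ contains at most $e^{O(L)}$ points of $X$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The density of $\langle U,v\rangle$ is proportional to $(1-s^2)^{(d-3)/2}$. On $[h,1)$ its logarithmic derivative is at most $-1/(2\Delta)$. So raising the height of a cap from $h$ to $h+4L\Delta$ divides its measure by at least $M^2$. Averaging the assumption over all caps gives $n\sigma(C(u,h))\le M$, and (i) follows from a union bound.

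 For (ii), take $K=t$ and consider the points of $X$ with $h-t\Delta\le a<h$. They satisfy $h-a\cos\varphi\le2K\Delta$. By \eqref{e:local}, such a point lies in $C(u,h)$ whenever $\langle\theta,e_{u_0}(v)\rangle\ge3\delta$. Their directions therefore satisfy \eqref{e:A} with $9K$ in place of $K$, and Lemma \ref{lem:quad} bounds their number by $Me^{5t}$. At most $M$ points have $a\ge h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
 Choose $K$ with $L\ll K\ll dh^2$ and $K\le d^{o(1)}$. Let $(u_0,\theta)$ be a uniformly random orthonormal pair, and realize $U$ as $u_0\cos\varphi+\theta\sin\varphi$. Then $u_0=U\cos\varphi+\theta'\sin\varphi$, where, given $U$, the vector $\theta'$ is uniform on the unit sphere of $U^\perp$. By Lemma \ref{lem:heights} and \eqref{e:tail}, with high probability each of the at most $M$ points $v\in X\cap C(U,h)$ satisfies
 \begin{equation}\label{e:typ}
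  \langle U,v\rangle\le h+4L\Delta\qquad\text{and}\qquad|\langle\theta',e_U(v)\rangle|\le\sqrt{6L/d}.
 \end{equation}
 It then also satisfies
 \begin{equation}\label{e:band}
  |\langle u_0,v\rangle-h\cos\varphi|\le(4L+\sqrt{6LK})\Delta=o(K\Delta).
 \end{equation}

 Let $W$ be the family of the directions $e_{u_0}(v)$ of all $v\in X$ satisfying \eqref{e:band}. It depends on $u_0$ but not on $\theta$. For these points, $|a-h|\le2K\Delta$ and $h-a\cos\varphi=(1+o(1))K\Delta$. By \eqref{e:local}, there is a deterministic $\eta\to0$ such that, for every unit vector $\theta\perp u_0$,
 \[ \langle\theta,e_{u_0}(v)\rangle\ge(1+\eta)\delta\quad\Longrightarrow\quad v\in C(u,h)\quad\Longrightarrow\quad\langle\theta,e_{u_0}(v)\rangle\ge(1-\eta)\delta . \]
 The first implication gives \eqref{e:A} with $(1+\eta)\delta$ in place of $\delta$. By the second, Proposition \ref{prop:local}, used conditionally on $u_0$, covers all $(\beta/2)$-separated families of at most $\alpha_0D$ directions $e_{u_0}(v)$ with $v\in X\cap C(U,h)$. Its conclusion is uniform in $u_0$, because it holds for every sequence of families $W$.

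 It remains to replace $e_{u_0}(v)$ by $e_U(v)$. By \eqref{e:local} and \eqref{e:typ}, both unit vectors have a component of length $O(\delta)$ in the plane spanned by $u_0$ and $U$. Their components orthogonal to this plane are positive multiples of that of $v$. Hence $|e_{u_0}(v)-e_U(v)|=O(\delta)=o(1)$. A $\beta$-separated set thus gives a $(\beta/2)$-separated family of directions $e_{u_0}(v)$, and \eqref{e:perturb} completes the proof.
\end{proof}


\subsection{Facets: Proofs of Theorems \ref{thm:number} and \ref{thm:shape}}


Let $X$ be evenly spread and $\ln n\gg\ln d$. We may assume $M\ge d$. Averaging \eqref{e:even} gives $1\le n\sigma(C(u,h))\le M$, so $(1-h^2)^{-(d-1)/2}=ne^{O(L)}$ by \eqref{e:cap}. Since $L\ll\min\{\ln n,d\}$,
\begin{equation}\label{e:hn}
 \frac{h^2}{1-h^2}\sim n^{\frac2{d-1}}-1\qquad\text{and}\qquad dh^2=\Theta(\min\{\ln n,d\})\gg L .
\end{equation}
In particular, the assumptions of Theorem \ref{thm:caps} hold. As $[X]$ contains the ball of radius $h$, each facet has diameter at most $2\sqrt{1-h^2}$.

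Let $\mathcal F$ be a family of $(d-1)$-simplices with vertices in $X$ whose union is the boundary of $[X]$. For $F=[v_1,\dots,v_d]\in\mathcal F$ set
\[ q(F)=|\det(v_1,\dots,v_d)|\,(1-h^2)^{-\frac{d-1}2}. \]
Let $\Omega$ be a Borel set of barycentric coordinates $\lambda$, and $|\Omega|$ its measure under the uniform probability measure $\dint\lambda$. The radial projection of the corresponding part of $F$ has $\sigma$-measure
\begin{equation}\label{e:angle}
 \frac{|\det(v_1,\dots,v_d)|}{(d-1)!\,\omega_d}\int_\Omega\Bigl|\sum_i\lambda_iv_i\Bigr|^{-d}\dint\lambda
 \ \le\ |\Omega|\,q(F)\,\frac{e^{d/2+o(d)}}{\Phi_{n,d}} ,
\end{equation}
where $\omega_d=2\pi^{d/2}/\Gamma(d/2)$. The inequality uses $|\sum_i\lambda_iv_i|\ge h$, the relations \eqref{e:hn}, and Stirling's formula in the form $(d-1)!\,\omega_d=(2\pi d/e)^{d/2}e^{o(d)}$.

Suppose that the ray through $u$ meets $F$. For $z\in\RR^d$, let $y(z)$ be the projection of $z$ to $u^\perp$ divided by $\sqrt{1-h^2}$. The bound on the diameter gives $|y(v_i)|\le2$. If $z_1,\dots,z_d$ have length at most $2$ and the same determinant as $v_1,\dots,v_d$, then expansion along the coordinate $u$ and the Cauchy--Binet formula give
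\begin{equation}\label{e:expand}
 q(F)\le2\sum_{i=1}^d\bigl|\det\bigl(y(z_j)\bigr)_{j\ne i}\bigr|\le2d\,\det\Bigl(\sum_{j=1}^dy(z_j)y(z_j)^T\Bigr)^{1/2}.
\end{equation}
The determinants on the right are taken in $u^\perp$. In particular, $q(F)\le d2^d$.

The vertices of $F$ need not lie in $C(u,h)$, and they need not be separated. The next lemma deals with both difficulties.

\begin{lemma}\label{lem:facet}
 Fix $A\ge0$ and $\beta\in(0,1/4)$, and assume $|\mathcal F|\le\Phi_{n,d}e^{Ad}$. With high probability, every $F\in\mathcal F$ met by the ray through $U$ has a set $B$ of vertices such that $\Sigma=\sum_{v\in B}y(v)y(v)^T$ satisfies
 \begin{enumerate}
  \item[(i)] $|B|\ge(1-\beta')d$, where $\beta'=2\beta+(A+2)/\ln(1/(2\beta))$,
  \item[(ii)] $\dist(\mu(\Sigma),\nu_{|B|/(d-1)})=o(1)$,
  \item[(iii)] $q(F)\le2d\,e^{5\sqrt\beta\,d}\det(\sqrt\beta I+\Sigma)^{1/2}$.
 \end{enumerate}
\end{lemma}

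\begin{proof}
 Choose $b\in(0,1)$ with $4b^\beta\le e^{-A-1}$. Let $\Omega$ be the set of $\lambda$ having at least $j=\lceil\beta d\rceil$ coordinates not exceeding $b/d$. Any $j$ coordinates have a joint density bounded by $d^j$, so $|\Omega|\le2^db^{\beta d}$. We discard the directions that meet some $F$ at a point with coordinates in $\Omega$, and those that meet some $F$ with $q(F)\le e^{-(A+1)d}$. By \eqref{e:angle}, they have total measure at most $e^{-d/2+o(d)}$. We may also assume the conclusion of Lemma \ref{lem:heights}(i).

 Let $x=\sum_i\lambda_iv_i$ be the point of $F$ on the ray. Then
 \[ \sum_i\lambda_i\bigl(h+4L\Delta-\langle U,v_i\rangle\bigr)=h+4L\Delta-|x|\le4L\Delta , \]
 and every summand is nonnegative. Put $t=4L/(b\beta)$, and let $G$ be the set of vertices of $F$ in $C(U,h-t\Delta)$. A vertex outside $G$ with $\lambda_i>b/d$ contributes at least $4L\Delta/(\beta d)$ to the sum. As $\lambda\notin\Omega$, we get $|G|\ge(1-2\beta)d$.

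 For $v\in G$ we have $|\langle U,v\rangle-h|=O(L\Delta)$, and therefore $y(v)=(1+o(1))e_U(v)$. Let $B$ be a maximal $\beta$-separated subset of $G$. By Lemma \ref{lem:heights}(ii), Theorem \ref{thm:caps} applies at the height $h-t\Delta\sim h$. Together with \eqref{e:perturb}, it gives (ii).

 From each $v_i\in G\setminus B$ subtract a vertex of $B$ whose direction is within $\beta$ of $e_U(v_i)$, and call the result $z_i$. Then $|y(z_i)|\le2\beta$. For the other vertices put $z_i=v_i$. These operations preserve the determinant, so \eqref{e:expand} and Hadamard's inequality give
 \[ e^{-(A+1)d}\le q(F)\le2d\,2^d(2\beta)^{|G\setminus B|-1}. \]
 Hence $|G\setminus B|\le(A+2)d/\ln(1/(2\beta))$, which proves (i).

 Finally, $\sum_iy(z_i)y(z_i)^T=\Sigma+E$, where $E$ is positive semidefinite and $\tr E\le4\beta^2d+8\beta d\le10\beta d$. By the concavity of $\ln\det$,
 \[ \det(\Sigma+E)\le\det(\sqrt\beta I+\Sigma+E)\le\det(\sqrt\beta I+\Sigma)\,e^{\tr E/\sqrt\beta}. \]
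 Now (iii) follows from \eqref{e:expand}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:number}]
 Suppose that $|\mathcal F|\le\Phi_{n,d}e^{-\ee d}$ along a subsequence, for a fixed $\ee>0$. Since $\int\ln s\,\nu_1(\dint s)=-1$, we can fix $r>0$ with $\int\ln(r+s)\,\nu_1(\dint s)<-1+\ee/2$. Apply Lemma \ref{lem:facet} with $A=0$ and a small $\beta\le r^2$. The measures $\mu(\Sigma)$ have bounded means, so $\ln(r+s)$ is uniformly integrable with respect to them. By (ii) and (iii),
 \[ \frac2d\ln q(F)\le10\sqrt\beta+\int\ln(r+s)\,\nu_{|B|/(d-1)}(\dint s)+o(1). \]
 By (i) and the continuity of $\alpha\mapsto\nu_\alpha$, the right hand side is at most $-1+\ee$ if $\beta$ is small enough.

 Thus the simplices with $q(F)\le e^{-(1-\ee)d/2}$ cover a set of directions of measure $1-o(1)$. By \eqref{e:angle}, each of them covers measure at most $e^{\ee d/2+o(d)}/\Phi_{n,d}$. This contradicts the assumed bound on $|\mathcal F|$.
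\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
 Apply Lemma \ref{lem:facet} to the family of all facets. Compare the matrix with columns $(v_i-\bar v)/\sqrt{1-h^2}$ and the matrix whose $i$-th column is $y(v_i)$ if $v_i\in B$ and zero otherwise. Their difference has rank at most $2+\beta'd$. By \eqref{e:perturb}, (i) and (ii), the distance in the theorem is with high probability at most
 \[ \beta'+\sup_{1-\beta'\le\alpha\le1}\dist(\nu_\alpha,\nu_1)+o(1). \]
 The first two terms tend to zero with $\beta$.
\end{proof}


\subsection{Random points: Proof of Corollary \ref{cor:random}}


\begin{proof}
 By \cite[Theorem 8]{BO}, there is a constant $r_1$ such that, with high probability, all facets of $P_{n,d}$ have height at least $h$, where
 \[ (1-h^2)^{\frac{d-1}2}=\frac{r_1d\,(\ln(n/d))^{3/2}}{n}. \]
 This is the lower bound in \eqref{e:even}.

 For the upper bound, note that $1/(dn)\le\Delta\ll h$, and take a $\Delta$-net of $\Sph^{d-1}$ with at most $(3dn)^d$ points. Every cap of height $h$ lies in a cap of height $h-\Delta$ centred in the net. Since $1-(h-\Delta)^2\le(1-h^2)(1+2/d)$, the estimate \eqref{e:cap} shows that the expected number of points in such a cap is $O(d(\ln n)^{3/2})$. By Chernoff's bound, it contains more than $M=\lceil d(\ln n)^2\rceil$ points with probability at most $e^{-M}$. A union bound over the net gives the upper bound in \eqref{e:even}. The assumptions on $n$ ensure that $\ln M\ll\ln n$ and $\ln M\le d^{o(1)}$.

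 The polytope $P_{n,d}$ is almost surely simplicial, so with high probability Theorem \ref{thm:number} bounds its number of facets from below. On the other hand, \cite[Theorems 11--13]{BO} and Stirling's formula show that $F_{[-1,1]}^{2/(d-1)}$ is asymptotic to
 \[ 4\pi\ln(n/d),\qquad2\pi d\,(e^{2\rho}-1),\qquad2\pi d\,n^{\frac2{d-1}}, \]
 according as $(\ln n)/d$ tends to $0$, to $\rho\in(0,\infty)$, or to $\infty$. Passing to subsequences gives \eqref{e:Phi}, and Markov's inequality provides the matching upper bound.
\end{proof}


\end{document}
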